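\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage{fullpage}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \tr {\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Vector Balancing against an Adaptive Adversary in Prescribed Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Fang and Lu~\cite{GFL} recently proved the Koml\'os conjecture: vectors of Euclidean norm at most one can be signed so that every coordinate of their sum is $O(1)$. Their proof is sequential, but it needs all the vectors in advance. We show that, if the player may shift the sum before each vector arrives, it is enough to know a \emph{subspace} containing each vector. In round $k$ the player adds a vector of a prescribed subspace $V_k\subseteq\RR^d$, and then an adaptive adversary adds any vector of $V_k$ of norm at most one.

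Our first result is that the player can bring every coordinate of the final sum into $[-70,70]$, whatever the number and the dimensions of the subspaces. It follows from a theorem for general symmetric convex bodies. Second, the player can keep all partial sums within Euclidean distance $O(\sqrt d)$ of the origin, which is optimal. Finally, we deduce that $\sum_k\EE\|\xi_k\|_2\le 70\,\EE\|\sum_k\xi_k\|_1$ for martingale differences lying in fixed orthogonal subspaces, and we show that the first result fails when the subspaces are revealed one at a time.
\end{abstract}

\section{Introduction}

In a vector balancing problem we are given $v_1,\dots,v_n\in\RR^d$ and look for signs $\eps_i\in\{-1,1\}$ that make $\sum_i\eps_iv_i$ small. Koml\'os conjectured that if $\|v_i\|_2\le1$ for all $i$, then one can achieve
$$
\Big\|\sum_{i=1}^n\eps_iv_i\Big\|_\infty=O(1).
$$
Spencer~\cite{Spencer85} proved a logarithmic bound. Banaszczyk~\cite{Ban98} improved it to $O(\sqrt{\log n})$, and Bansal and Jiang~\cite{BJ} to $\widetilde O(\log^{1/4}n)$. Guo, Fang and Lu~\cite{GFL}, building on work of Smirnov and Vershynin~\cite{SV}, proved the conjecture, and Karingula and Lovett~\cite{KL} found an elementary proof. The method was then used in~\cite{OpenAI} to keep all signed partial sums within $O(\sqrt d)$ in the Euclidean norm, which settles the Euclidean Steinitz problem.

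Much less is possible when the vectors arrive online. An adaptive adversary forces a sum of length $\sqrt n$ already in the plane, by always presenting a unit vector orthogonal to the current sum (see Spencer~\cite{Spencer77} for such games). For an oblivious adversary, Kulkarni, Reis and Rothvoss~\cite{KRR} showed that the optimal $\ell_\infty$ bound on the partial sums is $\Theta(\sqrt{\log n})$. Even offline, the partial sums cannot be kept bounded in $\ell_\infty$, by an example of Kintali (see~\cite{Hollom}).

The proofs of the Koml\'os bound do tolerate some adaptivity. They provide, at step $k$, a whole segment of safe moves in the direction $v_k$, so an adversary may be allowed to pick the point of this segment; see in particular~\cite[Section~3]{OpenAI}. The direction itself, however, must be known from the start. We ask whether the adversary can be allowed to choose the direction too.

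\subsection{Our Results}

Let $V_1,\dots,V_n$ be nonzero linear subspaces of $\RR^d$, known in advance to both sides. In round $k$ of the \emph{subspace game}, the player picks any $y_k\in V_k$. The adversary, who sees everything played so far, answers with $u_k\in V_k$ such that $\|u_k\|_2\le1$. The position after round $k$ is
$$
z_k=\sum_{i\le k}(y_i+u_i).
$$
Our first result determines the value of this game in the maximum norm, up to a constant factor.

\begin{theorem}\label{thm:cube}
For all $d$, $n$ and $V_1,\dots,V_n\subseteq\RR^d$, the player has a strategy which guarantees $\|z_n\|_\infty\le70$.
\end{theorem}

When the $V_k$ are lines, this is implicit in~\cite{GFL,KL} with a different constant. Splitting each subspace into lines and playing $r=\max_k\dim V_k$ separate games gives the bound $O(r)$. One cannot simply treat the lines of $V_k$ as consecutive rounds of a single game, because all of $y_k$ has to be chosen before any part of $u_k$ is seen. As far as we know, no bound independent of $d$, $n$ and $r$ was available.

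Theorem~\ref{thm:cube} is a special case of a statement about convex bodies. For a probability density $\rho$ and a vector $h$, write
$$
A(\rho,h)=\int\sqrt{\rho(x)\rho(x+h)}\,dx
$$
for the Hellinger affinity between $\rho$ and its translate.

\begin{theorem}\label{thm:body}
Let $K\subset\RR^d$ be a symmetric convex body and let $\rho$ be a probability density which vanishes outside $K$. For each $k$, let $H_k$ be a set spanning $V_k$ such that $A(\rho,h)\ge4/5$ for all $h\in H_k$. If the adversary chooses $u_k$ from $H_k$, rather than from the unit ball of $V_k$, then the player can guarantee $z_n\in28K$.
\end{theorem}

The hypothesis concerns one translation at a time, so there is no union bound over $H_k$. The new step in the proof is to replace the single known direction by a \emph{random chord} of the body. A Minkowski average of these chords contains a multiple of $H_k$.

Our next result controls all the partial sums. The case of lines follows from the arguments of~\cite{OpenAI}, and our proof uses the main estimate of that paper.

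\begin{theorem}\label{thm:prefix}
There is a universal constant $C$ such that, for all $d$, $n$ and $V_1,\dots,V_n\subseteq\RR^d$, the player has a strategy which guarantees $\max_k\|z_k\|_2\le C\sqrt d$.
\end{theorem}

The $d$ coordinate axes show that the order $\sqrt d$ cannot be improved. By duality, Theorem~\ref{thm:cube} also gives an inequality for martingales.

\begin{theorem}\label{thm:mart}
Let $V_1,\dots,V_n\subseteq\RR^d$ be mutually orthogonal, and let $\xi_1,\dots,\xi_n$ be integrable martingale differences with $\xi_k\in V_k$. Then
$$
\sum_{k=1}^n\EE\|\xi_k\|_2\le70\,\EE\Big\|\sum_{k=1}^n\xi_k\Big\|_1 .
$$
\end{theorem}

Without the martingale assumption this fails by a factor $\sqrt d$, as one sees by expanding $e_1$ in a Hadamard basis. Davis's inequality~\cite{Davis} gives a weaker estimate, in which each coordinate on the right is replaced by its maximal function.

Our last result shows that two features of Theorem~\ref{thm:cube} are necessary, even for orthogonal subspaces. The player must know the subspaces in advance, and must be able to move in the whole of $V_k$.

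\begin{theorem}\label{thm:lower}
Let $R\ge1$ be an integer and $d=R2^R$. There are mutually orthogonal subspaces $V_1,\dots,V_n\subseteq\RR^d$ with the following property. Suppose that in round $k$ the adversary names a unit vector $v_k\in V_k$ and the player picks a real number $c_k$ with $|c_k|\ge1$. Then the adversary can force $\|\sum_kc_kv_k\|_\infty\ge\sqrt{R/2}$.

Consequently, if the subspace game is played with mutually orthogonal lines that are chosen adaptively and revealed one at a time, the adversary can force $\|z_n\|_\infty=\Omega(\sqrt{\log d})$.
\end{theorem}

We should say plainly what is not achieved here. The subspace game is a question that we formulate, and we have not seen it posed elsewhere. We came to it while attempting two well-known problems. One asks whether zero-sum vectors in the Euclidean unit ball can be ordered with partial sums bounded in $\ell_\infty$. The other is Spencer's question~\cite{Spencer86} whether every sequence in $[-1,1]^d$ can be signed with partial sums $O(\sqrt d)$ in $\ell_\infty$. We settle neither of them. Our strategies are also not claimed to be efficient.

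Section~\ref{sec:chords} contains the main lemma and the proofs of Theorems~\ref{thm:cube} and~\ref{thm:body}. Theorem~\ref{thm:prefix} is proved in Section~\ref{sec:prefix}, and Theorems~\ref{thm:mart} and~\ref{thm:lower} in Section~\ref{sec:rest}.

\section{A strategy from random chords}\label{sec:chords}

In this section $E_0,\dots,E_n$ are nonzero finite-dimensional Euclidean spaces, and $U_k=E_0\oplus\dots\oplus E_k$ is their orthogonal direct sum. All our upper bounds come from the following lemma.

\begin{lemma}\label{lem:main}
Let $L\subset U_n$ be compact, convex and symmetric, let $P$ be a probability density which vanishes outside $L$, and let $\alpha>0$. For $1\le k\le n$, let $H_k$ be a set spanning $E_k$ such that $A(P,h)\ge\alpha$ for all $h\in H_k$. Suppose that in round $k$ the player picks $o_k\in E_k$, the adversary then picks $h_k\in H_k$, and we set
$$
x_k=o_k+\frac{\alpha^2}{17}\,h_k .
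$$
Then the player can guarantee $(0,x_1,\dots,x_n)\in L$.
\end{lemma}

The backward induction in the proof goes back to Banaszczyk~\cite{Ban98}. From Guo, Fang and Lu~\cite{GFL} and Karingula and Lovett~\cite{KL} we take the idea of adding coordinates to a nearly translation-invariant measure, without spoiling its invariance, and then averaging over them. In their proofs each added coordinate is a scalar attached to a known direction. Ours is a vector, obtained from two conditionally independent samples.

We use three standard facts about the affinity $a(f,g)=\int\sqrt{fg}$ of two probability densities.
\begin{enumerate}
\item[(F1)] The affinity is multiplicative under products, and it does not decrease when the same measurable map is applied to both distributions.
\item[(F2)] The total variation distance between $f$ and $g$ is at most $\sqrt{1-a(f,g)^2}$.
\item[(F3)] If $f\ge0$ is Lipschitz, compactly supported and $\int f^2=1$, then
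$$
1-A(f^2,h)=\frac12\int\big(f(x+h)-f(x)\big)^2dx\le\frac12\int\langle\nabla f,h\rangle^2 .
$$
\end{enumerate}

The first consequence is that a nearly invariant density has long chords on average.

\begin{lemma}\label{lem:chord}
Let $Y,Y'$ be independent random vectors with the same density $q$. For all vectors $h$ and $\theta$,
$$
\EE|\langle Y-Y',\theta\rangle|\ge\tfrac14\,A(q,h)^2\,|\langle h,\theta\rangle| .
$$
\end{lemma}

\begin{proof}
Put $a=A(q,h)$ and $t=\langle h,\theta\rangle$. We may assume $t>0$. By (F2), for every $s\in\RR$,
$$
\PP\big(s-t<\langle Y,\theta\rangle\le s\big)=\PP\big(\langle Y,\theta\rangle\le s\big)-\PP\big(\langle Y+h,\theta\rangle\le s\big)\le\sqrt{1-a^2}\le1-\frac{a^2}2 .
$$
Conditioning on $Y'$, we see that $|\langle Y-Y',\theta\rangle|\ge t/2$ with probability at least $a^2/2$.
\end{proof}

\subsection{Admissible sequences}

Given $w=(w_1,\dots,w_n)$ with $w_k\in E_k$, define sets $L_k(w)\subset U_k$ by $L_n(w)=L$ and
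\begin{equation}\label{eq:Lk}
L_{k-1}(w)=\big\{z\in U_{k-1}:\ \text{there is } y\in E_k \text{ such that } (z,y+w_k),\,(z,y-w_k)\in L_k(w)\big\}.
\end{equation}
By induction, each $L_k(w)$ is compact, convex and symmetric, though possibly empty. It depends only on $w_{k+1},\dots,w_n$, and the relation $z\in L_k(w)$ is closed in $(z,w)$. Call $w$ \emph{admissible} if $L_0(w)\ne\emptyset$. In that case all the $L_k(w)$ are nonempty and $0\in L_0(w)$.

\begin{lemma}\label{lem:random}
Under the assumptions of Lemma~\ref{lem:main}, there is a bounded random sequence $w$, admissible almost surely, such that for all $1\le k\le n$, $h\in H_k$ and $\theta\in E_k$,
\begin{equation}\label{eq:width}
\EE|\langle w_k,\theta\rangle|\ge\frac{\alpha^2}{16}\,|\langle h,\theta\rangle| .
\end{equation}
\end{lemma}

\begin{proof}
Give each $E_j$, $j\ge1$, the measure $\nu_j$ equal to Lebesgue measure plus a unit atom at the origin. Let $\Omega_k=E_{k+1}\times\dots\times E_n$ carry the product of these measures; $\Omega_n$ is a single point. For a probability density $F$ on $U_k\times\Omega_k$ and $h\in U_k$, write
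$$
A(F,h)=\iint\sqrt{F(z,\omega)F(z+h,\omega)}\,dz\,d\omega .
$$
For $k=n,n-1,\dots,0$ we construct a probability density $P_k$ on $U_k\times\Omega_k$ such that
\begin{enumerate}
\item[(i)] under $P_k$, the pair $(z,\omega)$ satisfies $z\in L_k(\omega)$ almost surely;
\item[(ii)] $A(P_k,h)\ge A(P,h)$ for all $h\in U_k$.
\end{enumerate}

Start with $P_n=P$. Given $P_k$ with $k\ge1$, factor it as
$$
P_k(z,y,\omega)=p(z,\omega)\,q_{z,\omega}(y),\qquad z\in U_{k-1},\ y\in E_k,\ \omega\in\Omega_k,
$$
where $p$ is the marginal density and $q_{z,\omega}$ is the conditional density (any fixed density where $p=0$). Sample $(z,\omega)$ from $p$, and then sample $Y,Y'$ independently from $q_{z,\omega}$. Using an independent fair coin, set
$$
w_k=\begin{cases}0&\text{with probability }1/2,\\ (Y-Y')/2&\text{with probability }1/2.\end{cases}
$$
Let $P_{k-1}$ be the density of $(z,w_k,\omega)$. Almost surely $(z,Y)$ and $(z,Y')$ both lie in $L_k(\omega)$. So \eqref{eq:Lk} holds with $y=Y$ in the first case and with $y=(Y+Y')/2$ in the second. This proves (i).

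To prove (ii), fix $h\in U_{k-1}$ and put $b(z,\omega)=a(q_{z,\omega},q_{z+h,\omega})$. Then
$$
A(P_k,h)=\iint\sqrt{p(z,\omega)p(z+h,\omega)}\;b(z,\omega)\,dz\,d\omega .
$$
By (F1), the conditional laws of $(Y-Y')/2$ at $(z,\omega)$ and at $(z+h,\omega)$ have affinity at least $b(z,\omega)^2$. Both are absolutely continuous, so the atom at $w_k=0$ contributes separately, and
$$
A(P_{k-1},h)\ge\iint\sqrt{p(z,\omega)p(z+h,\omega)}\;\frac{1+b(z,\omega)^2}2\,dz\,d\omega\ge A(P_k,h).
$$
The last step is the inequality $1+b^2\ge2b$. Thus what we lose by taking two samples is exactly paid for by taking none half of the time.

Now let $w$ be the $\Omega_0$-component of a sample from $P_0$. It is admissible almost surely by (i), and it is bounded because $L$ is. No step of the construction changes the law of the coordinates added earlier, so $w_k$ has the law described above. For $h\in H_k$, a translation by $h$ affects only the variable $y$. Hence (ii) gives
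$$
\EE_{(z,\omega)\sim p}\,A(q_{z,\omega},h)=A(P_k,h)\ge\alpha .
$$
By Lemma~\ref{lem:chord} and Jensen's inequality,
$$
\EE|\langle w_k,\theta\rangle|=\tfrac14\,\EE|\langle Y-Y',\theta\rangle|\ge\tfrac1{16}\,\EE\big[A(q_{z,\omega},h)^2\big]\,|\langle h,\theta\rangle|\ge\frac{\alpha^2}{16}\,|\langle h,\theta\rangle| .\qedhere
$$
\end{proof}

\subsection{The strategy}

The player now averages the strategies of finitely many admissible sequences.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $w^1,w^2,\dots$ be independent copies of the sequence in Lemma~\ref{lem:random}. The functions $\theta\mapsto\frac1N\sum_{i\le N}|\langle w^i_k,\theta\rangle|$ are Lipschitz with a common constant. By the law of large numbers, they almost surely converge to $\EE|\langle w_k,\theta\rangle|$ uniformly on the unit sphere of $E_k$. Since $H_k$ spans $E_k$, the function $\sup_{h\in H_k}|\langle h,\theta\rangle|$ is bounded away from zero on this sphere. By \eqref{eq:width} we can therefore fix admissible sequences $w^1,\dots,w^N$ such that
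$$
\frac1N\sum_{i=1}^N|\langle w^i_k,\theta\rangle|\ge\frac{\alpha^2}{17}\sup_{h\in H_k}|\langle h,\theta\rangle|\qquad\text{for all $k$ and all }\theta\in E_k .
$$
The left side is the support function of the zonotope $\frac1N\sum_i[-w^i_k,w^i_k]$. So this zonotope contains $\frac{\alpha^2}{17}H_k$.

Consider the Minkowski averages
$$
\bar L_k=\frac1N\sum_{i=1}^NL_k(w^i).
$$
We have $0\in\bar L_0$, and $\bar L_n=L$ by convexity. It suffices to show that the player can maintain $(0,x_1,\dots,x_k)\in\bar L_k$.

Suppose that $(0,x_1,\dots,x_{k-1})=\frac1N\sum_iz^i$ with $z^i\in L_{k-1}(w^i)$. By \eqref{eq:Lk} there are $y^i\in E_k$ with $(z^i,y^i\pm w^i_k)\in L_k(w^i)$. The player picks $o_k=\frac1N\sum_iy^i$. Whichever $h_k\in H_k$ the adversary picks, there are $t_1,\dots,t_N\in[-1,1]$ with $\frac{\alpha^2}{17}h_k=\frac1N\sum_it_iw^i_k$. Each $L_k(w^i)$ is convex, and so
$$
(0,x_1,\dots,x_k)=\frac1N\sum_{i=1}^N\big(z^i,\,y^i+t_iw^i_k\big)\in\bar L_k .\qedhere
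$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:body}]
Take $E_0=\RR^d$, and let $E_k$ be a copy of $V_k$. The set $H_k$ is bounded, since $A(\rho,h)=0$ for large $h$. So there is a centered ball $B_k\subset V_k$ whose uniform density $\phi_k$ satisfies $A(\phi_k,h)\ge0.99$ for all $h\in H_k$. Define
$$
L=\{x:\ x_0+\dots+x_n\in K,\ x_k\in B_k\text{ for }k\ge1\},\qquad
P(x)=\rho(x_0+\dots+x_n)\prod_{k=1}^n\phi_k(x_k).
$$
For $h\in H_k$, viewed as a vector of $E_k$, integrating first in $x_0$ gives
$$
A(P,h)=A(\rho,h)\,A(\phi_k,h)\ge0.792>\sqrt{17/28}.
$$
Apply Lemma~\ref{lem:main} with $\alpha=\sqrt{17/28}$. The player plays $y_k=28\,o_k$ and treats the answer $u_k$ as $h_k$. Then $y_k+u_k=28\,x_k$, and hence $z_n=28(x_1+\dots+x_n)\in28K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
We use the first Dirichlet eigenfunction of the cube, as is usual in this method. Let $K=[-5/2,5/2]^d$, let $\psi(t)=\sqrt{2/5}\,\cos(\pi t/5)$ for $|t|\le5/2$ and $\psi(t)=0$ otherwise, and put $f(x)=\prod_j\psi(x_j)$. We have $\int\psi^2=1$, $\int\psi\psi'=0$ and $\int(\psi')^2=\pi^2/25$. Hence $\int\langle\nabla f,h\rangle^2=\pi^2\|h\|_2^2/25$, and (F3) gives
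$$
A(f^2,h)\ge1-\frac{\pi^2}{50}>\frac45\qquad\text{whenever }\|h\|_2\le1 .
$$
Theorem~\ref{thm:body}, with $H_k$ the unit ball of $V_k$, yields $z_n\in28K=[-70,70]^d$.
\end{proof}

\section{Keeping all partial sums small}\label{sec:prefix}

To prove Theorem~\ref{thm:prefix}, we apply Lemma~\ref{lem:main} to a body of trajectories. This body, and the use of linear feedback to realize its points, are taken from~\cite{OpenAI}. We need the following estimate from that paper.

\begin{theorem}[{\cite[Section~2, ``Energy of a filtered path body'']{OpenAI}}]\label{thm:filter}
There are universal constants $C_0,C_1>0$ such that the following holds. For $1\le t\le m$, let $M_t$ be an invertible $d\times d$ matrix and let $b_t\in\RR^d$ satisfy $M_tM_t^T+b_tb_t^T=I$. Define linear maps $R_t:\RR^{d+m}\to\RR^d$ by
$$
R_0x=(x_1,\dots,x_d),\qquad R_tx=M_tR_{t-1}x+b_tx_{d+t},
$$
and let $D=\{x:\|R_tx\|_2<C_0\sqrt d\text{ for }0\le t\le m\}$. Then for every positive definite diagonal matrix $Q$,
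$$
\inf\Big\{\int\langle Q\nabla f,\nabla f\rangle:\ f\in C_c^\infty(D),\ \int f^2=1\Big\}\le C_1\tr Q .
$$
\end{theorem}

The result in~\cite{OpenAI} is stated for a subset of $D$, which only makes it stronger.

Again let $E_0=\RR^d$ and let $E_k$ be a copy of $V_k$. Let $\Pi_k$ be the orthogonal projection onto $V_k$, and put $T_k=I-(1-2^{-1/2})\Pi_k$. For $x\in U_n$ define
$$
S_0x=x_0,\qquad S_kx=T_kS_{k-1}x+2^{-1/2}x_k,
$$
and let
$$
L=\{x\in U_n:\ \|S_kx\|_2\le C_0\sqrt d\ \text{ for }0\le k\le n\}.
$$
This set is convex and symmetric. It is compact because $x_k=\sqrt2\,(S_kx-T_kS_{k-1}x)$. Theorem~\ref{thm:filter} deals with coordinate directions only, whereas we need every direction in $E_k$. We get this from the fact that $L$ does not depend on a choice of bases.

\begin{lemma}\label{lem:density}
There is a probability density $P$, vanishing outside $L$, such that $A(P,h)\ge1-C_1\|h\|_2^2$ for all $k$ and all $h\in E_k$.
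\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of nonnegative Lipschitz functions on $U_n$ which vanish outside $L$ and satisfy $\int f^2=1$. For $f\in\mathcal F$, let $J_k(f)$ be the symmetric operator on $E_k$ with quadratic form $h\mapsto\int\langle\nabla f,h\rangle^2$. By (F3), it is enough to find $f\in\mathcal F$ with $J_k(f)\preceq2C_1I$ for all $k$.

Suppose there is no such $f$. Let $\mathcal J$ be the set of tuples $(X_0,\dots,X_n)$ of symmetric operators such that, for some $f\in\mathcal F$, we have $X_k\succeq J_k(f)$ for all $k$. This set is convex. Indeed, if $f_0,f_1\in\mathcal F$ and $0\le t\le1$, then $f=((1-t)f_0^2+tf_1^2)^{1/2}$ lies in $\mathcal F$, and by Cauchy--Schwarz
$$
\langle\nabla f,h\rangle^2\le(1-t)\langle\nabla f_0,h\rangle^2+t\langle\nabla f_1,h\rangle^2\qquad\text{almost everywhere.}
$$
By assumption, $\mathcal J$ misses the open convex set $\{X_k\prec2C_1I\text{ for all }k\}$. Separating the two sets gives symmetric operators $Q_0,\dots,Q_n$, not all zero, such that
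\begin{equation}\label{eq:sep}
\sum_{k=0}^n\tr\big(Q_kJ_k(f)\big)\ge2C_1\sum_{k=0}^n\tr Q_k\qquad\text{for all }f\in\mathcal F .
\end{equation}
Each $Q_k$ is positive semidefinite, because $\mathcal J$ is closed under adding positive semidefinite operators.

Choose an orthonormal eigenbasis of $Q_k$ in each $E_k$, and use the one of $E_0$ as coordinates on $\RR^d$. List the basis vectors of $E_1,\dots,E_n$, in this order, as $g_1,\dots,g_m\in\RR^d$, and put
$$
b_t=2^{-1/2}g_t,\qquad M_t=I-(1-2^{-1/2})g_tg_t^T .
$$
Then $M_t$ is invertible and $M_tM_t^T+b_tb_t^T=I$. The basis vectors of $E_k$ are orthonormal, so the steps of the recursion for $R_t$ that belong to $E_k$ compose to the single step defining $S_k$. Thus every $S_k$ is one of the maps $R_t$, and $D\subseteq L$.

In these coordinates $Q=Q_0\oplus\dots\oplus Q_n$ is diagonal. Apply Theorem~\ref{thm:filter} to $Q+\eps I$ and take the absolute value of a near-minimizer. This gives $f\in\mathcal F$ with
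$$
\sum_{k=0}^n\tr\big(Q_kJ_k(f)\big)\le C_1\tr(Q+\eps I)+\eps .
$$
Since $\tr Q>0$, this contradicts \eqref{eq:sep} for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Let $r=(2C_1)^{-1/2}$, and let $H_k$ be the ball of radius $r$ in $E_k$. By Lemma~\ref{lem:density}, we may apply Lemma~\ref{lem:main} with $\alpha=1/2$, so that $x_k=o_k+h_k/68$. Put $s=68\sqrt2/r$. In round $k$ the player plays
$$
y_k=(T_k-I)z_{k-1}+2^{-1/2}s\,o_k ,
$$
where $z_0=0$. This vector lies in $V_k$. The player treats the answer $u_k$ as the move $h_k=ru_k\in H_k$. Then
$$
z_k=T_kz_{k-1}+2^{-1/2}s\,o_k+u_k=T_kz_{k-1}+2^{-1/2}s\,x_k .
$$
By induction, $z_k=s\,S_kx$ for all $k$, where $x=(0,x_1,\dots,x_n)$. Since $x\in L$, we conclude that $\|z_k\|_2\le sC_0\sqrt d$ for all $k$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:mart} and~\ref{thm:lower}}\label{sec:rest}

For the martingale inequality, we let the adversary follow the martingale.

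\begin{proof}[Proof of Theorem~\ref{thm:mart}]
Let $(\mathcal F_k)$ be the filtration. We may assume that it is finite. Indeed, for finite $\sigma$-fields $\mathcal G_k\subseteq\mathcal F_k$ increasing in $k$, the vectors $\EE[\xi_k\mid\mathcal G_k]$ are martingale differences in $V_k$, and they can be made arbitrarily close to $\xi_k$ in $L^1$.

Run the strategy of Theorem~\ref{thm:cube} against the moves $u_k=\xi_k/\|\xi_k\|_2$, with $u_k=0$ if $\xi_k=0$. The move $y_k$ is a function of $u_1,\dots,u_{k-1}$, so it is $\mathcal F_{k-1}$-measurable and $\EE\langle y_k,\xi_k\rangle=0$. Since the subspaces are orthogonal,
$$
\sum_{k=1}^n\EE\|\xi_k\|_2=\sum_{k=1}^n\EE\langle y_k+u_k,\xi_k\rangle=\EE\Big\langle z_n,\sum_{k=1}^n\xi_k\Big\rangle\le70\,\EE\Big\|\sum_{k=1}^n\xi_k\Big\|_1 .\qedhere
$$
\end{proof}

The lower bound is a knockout tournament. The idea of pairing two large coordinates in order to force a larger one is standard in balancing games, and it also drives Kintali's example~\cite{Hollom}.

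\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Identify $\RR^d$ with $\RR^{2^R}\otimes\RR^R$. Let $f_1,\dots,f_R$ be an orthonormal basis of $\RR^R$ in which every vector has first coordinate $R^{-1/2}$. For each $1\le r\le R$, split $\{1,\dots,2^R\}$ into consecutive blocks of length $2^r$. To each such block $B$ associate the subspace $\RR^B\otimes f_r$. These subspaces are mutually orthogonal. List them in order of increasing $r$.

Call the coordinate $(a,1)$ of the current sum the \emph{score} of the index $a$. The adversary arranges that, once the blocks of length $2^r$ have been played, each of them contains an index with score at least $r/\sqrt{2R}$. This is trivial for $r=0$. When the turn of a block $B$ of length $2^r$ comes, let $a$ and $b$ be such indices in its two halves. The adversary names the unit vector
$$
v=2^{-1/2}(e_a-e_b)\otimes f_r .
$$
Adding $cv$ changes the scores of $a$ and $b$ by $c/\sqrt{2R}$ and $-c/\sqrt{2R}$, and changes no other score. Since $|c|\ge1$, one of the two scores becomes at least $r/\sqrt{2R}$. After the last round, some score is at least $R/\sqrt{2R}=\sqrt{R/2}$.

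For the second assertion, the adversary reveals the line spanned by $v$. When the player adds $tv$, the adversary adds $v$ if $t\ge0$ and $-v$ otherwise. The total coefficient then has absolute value at least one, and the argument above applies.
\end{proof}

\end{document}
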